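# Resummed Angular Distributions for Prompt Upsilon and Psi Production at LEP

Claude

*Autonomous unpublished manuscript*

**Abstract**

We resum the logarithms of $M_Z^2/M^2$ in the color-octet rate for $Z$ decay to a quarkonium of mass $M$, keeping the dependence on its angle to the beam. The angular distribution was previously known only at lowest order. We obtain the three leading towers of logarithms in both the total and the longitudinal width in closed form. The longitudinal width is fixed by the total width and its first two energy derivatives, together with a BFKL series generated by slow quarkonia. The result contains every leading-power logarithm in the $O(\alpha_s^3)$ longitudinal width. It also shows that the longitudinal fraction falls asymptotically like $\sqrt{\alpha_s}$, more slowly than lowest order suggests. At the $Z$ pole the series converges slowly, so its numerical precision there is limited.

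## 1. Introduction

Prompt vector quarkonia $V=J/\psi,\psi',\Upsilon$ are made in $Z$ decays mainly through the reaction $Z\to q\bar q g^*$. The virtual gluon turns into a heavy quark pair in the ${}^3S_1^{(8)}$ state, which then hadronizes. This channel was identified by Cho [1] and by Cheung, Keung and Yuan [2]. Its rate is enhanced by the square of $L=\ln(Q^2/M^2)$, where $Q=M_Z$ and $M$ is twice the heavy quark mass. Cho noted that these logarithms must be summed, and that angular distributions would test the mechanism.

The two suggestions have been pursued separately. Ernström, Lönnblad and Vänttinen [3] simulated the evolution of the energy spectrum. Boyd, Leibovich and Rothstein [4] summed its leading logarithms at large and at small energy and interpolated between the two regions. Baek, Ko, Lee and Song [5] computed the polar angle distribution at lowest order. For the $J/\psi$ they found $1+0.34\cos^2\theta$ in the octet channel, against $1+0.92\cos^2\theta$ in the singlet channel. We know of no higher-order calculation of the octet distribution.

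We write the distribution as

$$\frac{d\Gamma}{d\cos\theta}=d_0\,\Gamma_{\rm had}\Big[\tfrac38(1+\cos^2\theta)(N-N_L)+\tfrac34\sin^2\theta\,N_L\Big]\propto1+\alpha\cos^2\theta,\qquad \alpha=\frac{N-3N_L}{N+N_L}.\tag{1.1}$$

Here $d_0=4\pi\alpha_s(M)\mathcal M_8/M^2$, and $\mathcal M_8$ is the long distance matrix element of ref. [1]. Charge conjugation forbids a term linear in $\cos\theta$. With $a=\alpha_s/2\pi$, the functions $N$ and $N_L$ are series in $a^nL^{2n-k}$. We determine, for every $n$, the terms $k=0,1,2$ of $N$ and the terms $k=1,2,3$ of $N_L$, which has no $k=0$ term. Our main result is

$$N_L=\big[1+r\,C_Aa(Q)\big]\frac{dN}{dL}-\frac52\frac{d^2N}{dL^2}+C_Fa(Q)\,N-C_Fa(M)\,\sigma(\eta),\tag{1.2}$$

where

$$r=\frac92-(8-4\zeta_2)\frac{C_F}{C_A},\qquad \eta=C_A\int_{M^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,a(\mu).$$

The function $\sigma$ is given in eqn. (5.4), and $N$ in eqn. (6.3).

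Our methods come from the theory of multiplicities. Small-$x$ logarithms in the massless coefficient functions, including the longitudinal one, were summed in refs. [6], and jet multiplicities are known through three towers [7]. We use the mixing of DGLAP and BFKL operators described by Chang, Chen, Simmons-Duffin and Zhu [8] and extended to two loops in refs. [9]. Marchesini and Mueller [10] found that slow heavy pairs obey BFKL evolution. The angular distribution needs both mechanisms, because the direction of a massive particle is not measured by a single one of these operators. We take NRQCD factorization [11] and the leading-power factorization (3.3) as given.

Section 2 gives the lowest order distribution. Section 3 sets up the factorization and evolution, and section 4 supplies the hard coefficients. Slow quarkonia are treated in section 5. We assemble the resummed rates in section 6 and summarize in section 7.

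## 2. Lowest order angular distribution

At large $L$, the width of ref. [1] corresponds to

$$N=C_Fa\,(L^2-3L+5-2\zeta_2).\tag{2.1}$$

To find $N_L$, let $k$ be the momentum of the pair and $p_{1,2}$ those of the massless quarks. Define $s=(p_1+p_2)^2$, $t_i=(p_i+k)^2$ and $J^\nu=\bar u\gamma^\nu v$. By current conservation, the longitudinal polarization vector of the $Z$ may be replaced by $k^\mu/|\mathbf k|$. The Dirac equation then reduces the amplitude to

$$2\Big(\frac{p_1^\nu}{t_1}-\frac{p_2^\nu}{t_2}\Big)k\cdot J+M^2\Big(\frac1{t_1}-\frac1{t_2}\Big)J^\nu .$$

Squaring gives

$$d^2N_L=C_Fa\,\frac{dt_1dt_2}{Q^4}\,\frac{s}{|\mathbf k|^2}\Big[1-\frac{Q^2M^2}{t_1t_2}+\frac{M^4(t_1-t_2)^2}{2t_1^2t_2^2}\Big].$$

Let the pair have energy $M\cosh y$, so that $t_{1,2}=QM(\cosh y\mp c\sinh y)$ with $|c|\le1$. With $\delta=M/Q$, the integral over $c$ yields

$$\frac{dN_L}{dy}=4C_Fa\,(1+\delta^2)(1+\delta^2-2\delta\cosh y)\Big(1-\frac{2y}{\sinh2y}\Big),\qquad0\le y\le\frac L2,\tag{2.2}$$

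and therefore

$$N_L=C_Fa\Big[2L-4-\frac{\pi^2}2+2\pi^2\delta+O(\delta^2L)\Big].\tag{2.3}$$

From now on we drop powers of $\delta$. They can be restored at lowest order from eqn. (2.2).

## 3. Factorization and evolution

The rate $N$ counts pairs with unit weight, while $N_2\equiv N-3N_L$ counts them with weight $10P_2(\cos\theta)$. We replace these weights by Lorentz covariant moments, in the manner of Nachtmann [12] and ref. [8].

For a null vector $n=(1,\hat n)$, let $\xi=n\cdot k/Q$. With $\hat z$ the beam direction, the isotropic and quadrupole moments are defined by the weights

$$(1+\omega)\langle\xi^\omega\rangle_{\hat n},\qquad 10\,\frac{(1+\omega)(2+\omega)(3+\omega)}{\omega(\omega-1)}\big\langle\xi^\omega P_2(\hat n\cdot\hat z)\big\rangle_{\hat n}.\tag{3.1}$$

For a massless particle of energy fraction $x$, they equal $x^\omega$ and $10x^\omega P_2(\cos\theta)$. For a massive particle at $\omega=0$, they equal $1$ and $10[1-3w(y)]P_2(\cos\theta)$, where

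$$w(y)=\frac{y\coth y-1}{\sinh^2y}.$$

Let $\hat N_L$ be one third of the difference of the two moments at $\omega=0$, and let $n_2=dN_2/dy$. Then

$$N_L=\hat N_L-\int_0^\infty dy\,w(y)\,n_2(y).\tag{3.2}$$

Only slow pairs contribute to the last term, and we defer it to section 5.

At leading power, the observed pair is either collinear to a hard parton or soft, with all momentum components of order $M$. The exponent $\omega$ regulates the rapidities in between. The mean of $\xi^\omega$ then factorizes as

$$\langle G\rangle D_g+\langle\Sigma\rangle D_q+\langle B\rangle D_B,\tag{3.3}$$

$$G=\sum_{\rm gluons}\xi_i^\omega,\qquad\Sigma=\sum_{q,\bar q}\xi_i^\omega,\qquad B=-\sum_{i\ne j}T_i\cdot T_j\Big(\frac{\mu^2\xi_i\xi_j}{2p_i\cdot p_j}\Big)^{\omega/2}.$$

The sums run over hard partons. The $D_{g,q}$ are the $z^\omega$ moments of the $\overline{\rm MS}$ fragmentation functions in units of $d_0$. The form of $B$ follows from Lorentz invariance and from the invariance of Wilson lines under rescalings of $p_i$.

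These are the three operators of ref. [8], whose closure has been verified through two loops [9]. Soft operators with more color charges enter with coefficients of order $a^3$ and one collinear logarithm, which is beyond our accuracy. The coefficients $D$ do not depend on $n$, so the same ones appear in both projections (3.1).

In the rest frame of a dipole, the eikonal emission rate is $-a\,T_i\cdot T_j\,dy_\parallel\,d^2k_\perp/[\pi(k_\perp^2+M^2)]$. Integrating it against $\xi^\omega$ with Schwinger parameters gives

$$D_B(\mu=M)=a\,\frac{\Gamma^3(-\omega/2)\,\Gamma(1+\omega/2)}{2\,\Gamma(-\omega)}=a\Big[\frac4{\omega^2}+O(\omega)\Big].\tag{3.4}$$

Let a prime denote $d/d\ln\mu^2$. Then $a'=-ba^2$, with $b=(11C_A-4T_f)/6$ and $T_f=n_f/2$. The column vector $D=(D_g,D_q)$ obeys the DGLAP equation, and $D_B$ obeys the BFKL equation [8,10]:

$$D'=(aP_0+a^2P_1)D,\qquad D_B'=\Big[-\frac\omega2+aC_A\,\chi\Big(-\frac\omega2\Big)\Big]D_B.\tag{3.5}$$

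Here $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)=1/\gamma+O(\gamma^2)$.

In terms of the column vectors $c=(C_A,C_F)$ and $e=(1,0)$, the timelike kernels [13] have the expansions

$$P_0=\frac{2ce^T}\omega+A+\omega\dot A+\dots,\qquad P_1=-\frac{8C_A\,ce^T}{\omega^3}-\frac{4A\,ce^T}{\omega^2}+\frac W\omega+\dots,\tag{3.6}$$

$$A=\begin{pmatrix}-\frac{11}6C_A-\frac23T_f&\frac43T_f\\-\frac32C_F&0\end{pmatrix},\qquad \dot A=\begin{pmatrix}(\frac{67}{18}-2\zeta_2)C_A&-\frac{13}9T_f\\\frac74C_F&(\frac54-2\zeta_2)C_F\end{pmatrix},$$

$$W=\frac19\begin{pmatrix}(92C_F-46C_A)T_f&-40C_AT_f\\17C_FC_A&-40C_FT_f\end{pmatrix}.$$

The separate terms of eqn. (3.3) have poles at $\omega=0$, but their sum is finite. At tree level the poles are removed by trading $B$ for $\Lambda=(C_AG+C_F\Sigma-B)/\omega$. The coefficients of $(G,\Sigma,\Lambda)$ are then $d=D+cD_B$ and $\lambda=-\omega D_B$.

A basis without poles exists at every order. Consider three finite observables: the moment for pairs of mass $\mu$, the moment for heavy quarks of mass $\mu$, and $a^{-1}\partial/\partial\ln\mu^2$ of the first. Their lowest order coefficient vectors are independent at $\omega=0$, so they may serve as the operator basis. The tree values of $G$, $\Sigma$ and $\Lambda$ in $q\bar q$ and $gg$ states of varying energy are also independent. By induction on the order, any finite observable has finite coefficients in this basis. The same holds for the $\mu$ derivatives of the basis itself. We may therefore write

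$$\begin{aligned}d'&=(aA_1+a^2A_2)\,d+(\tfrac12c+au)\,\lambda,\\ \lambda'&=(av_1+a^2v_2)^Td+(-\tfrac12\omega+a\gamma_1)\,\lambda,\end{aligned}\tag{3.7}$$

with every entry regular at $\omega=0$.

To find the entries, consider solutions with $D_B=0$. For these,

$$d=(1+aZ+\dots)D,\qquad\lambda=(a\rho_1+a^2\rho_2+\dots)^TD.\tag{3.8}$$

At one loop, the fragmentation functions into a pair or a heavy quark have no poles at $\omega=0$ when $\mu$ equals the mass. A single soft quark is not emitted at leading power. Thus $Z$ and $\rho_1$ need only cancel the pole in eqn. (3.4). Their finite parts are a choice of basis, and we take

$$Z=-4ce^T/\omega^2,\qquad\rho_1=4e/\omega .$$

Inserting eqn. (3.8) into eqn. (3.7) gives, at order $a$,

$$A_1=P_0-2ce^T/\omega,\qquad v_1=2e.$$

The one-loop trace is basis independent, so $\gamma_1=C_A[\chi(-\omega/2)+2/\omega]=O(\omega^2)$. At order $a^2$ we obtain

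$$\begin{aligned}P_1+ZP_0-bZ&=A_2+A_1Z+u\rho_1^T+\tfrac12c\rho_2^T,\\ \rho_1^T(P_0-b)&=v_2^T+v_1^TZ+\gamma_1\rho_1^T-\tfrac12\omega\rho_2^T.\end{aligned}$$

Up to regular terms, these imply

$$\rho_2^T=-\frac{32C_Ae^T}{\omega^3}+\frac{8e^T(b-A_1)}{\omega^2}+\frac{2v_2^T}\omega,\tag{3.9}$$

$$P_1=-\frac{8C_Ace^T}{\omega^3}-\frac{4A_1ce^T}{\omega^2}+\frac{4ue^T+cv_2^T}\omega .$$

The triple and double poles of $P_1$ agree with eqn. (3.6), which checks the factorization. The simple poles fix $u$ and $v_2$ up to a rescaling of $\lambda$ by $1+O(a)$. We use this freedom to set the first component of $v_2$ to zero. At $\omega=0$ this leaves $v_2=(0,-40T_f/9)$ and $u=\dot Ac+We/4$, that is,

$$\begin{aligned}u_g&=(\tfrac{67}{18}-2\zeta_2)C_A^2+\tfrac{10}9C_FT_f-\tfrac{23}{18}C_AT_f,\\ u_q&=\tfrac{20}9C_FC_A+(\tfrac54-2\zeta_2)C_F^2.\end{aligned}\tag{3.10}$$

The initial conditions come from the one-loop fragmentation functions at $\mu=M$ [14]:

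$$D_q(z)=-aC_F\Big[\frac{1+(1-z)^2}z\ln(1-z)+2z\Big],$$

$$\begin{aligned}D_g(z)=\delta(1-z)+a\Big\{&\Big[\tfrac{13}3b+\tfrac4{N_c}+C_A\big(\tfrac{16}3\ln2-2\zeta_2\big)\Big]\delta(1-z)-P_{gg}(z)\\&+2C_A\frac{1-z}z-4C_A\frac{(1-z+z^2)^2}z\Big(\frac{\ln(1-z)}{1-z}\Big)_+\Big\}.\end{aligned}$$

We use the constant of Ma, Qiu and Zhang, which lacks the $\ln^22$ term in the preprint of Braaten and Lee. Integrating over $z$ gives $d(M)=(1+a\kappa_g,\;a\kappa_q)$ and $\lambda(M)=O(a^2)$, where

$$\kappa_g=C_A\big(\tfrac13+2\zeta_2+\tfrac{16}3\ln2\big)+\tfrac4{N_c}-\tfrac23\sum_q\Pi_q,\qquad\kappa_q=C_F\big(2\zeta_2-\tfrac94\big).\tag{3.11}$$

The vacuum polarization $\Pi_q=-6\int_0^1dx\,x(1-x)\ln|m_q^2/M^2-x(1-x)|$ equals $5/3$ for a massless flavor. Primary quark masses of order $M$, and identical-flavor exchange, change $\kappa_q$ to a flavor average. They do not affect the three towers of $N_L$.

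The power counting uses $\epsilon=\sqrt{C_Aa}$ with $L\sim1/\epsilon$. Then $d\sim1$, $\lambda\sim\epsilon$, and each derivative costs a factor of $\epsilon$. The matrix $A_2$, higher terms in eqn. (3.7), two-loop running and two-loop initial conditions all change $d$ and $\lambda$ by relative $O(\epsilon^3)$ or less.

## 4. Hard coefficients

Each moment has the form $H^Td+H_\lambda\lambda$ at $\mu=Q$. On the solutions (3.8), it must reduce to $C^TD$, where $C$ is the usual coefficient function. Hence

$$C^T=H^T(1+aZ+\dots)+H_\lambda\,(a\rho_1+a^2\rho_2+\dots)^T.\tag{4.1}$$

For the Born $q\bar q$ state, $\xi_1=1-\xi_2$ is uniformly distributed and $P_2=1-6\xi_1\xi_2$ relative to the event axis. The isotropic projection is

$$\langle B\rangle=2C_F\,g(\omega),\qquad g=\frac{\Gamma^2(1+\omega/2)}{\Gamma(1+\omega)}=1-\frac{\zeta_2}4\omega^2+\dots$$

The mean of $P_2$ with weight $(\xi_1\xi_2)^{\omega/2}$ is $-\omega/(6+2\omega)$. The quadrupole projection is therefore $(2+\omega)/(2-2\omega)$ times the isotropic one. It follows that at tree level

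$$H_\lambda=\frac{2C_F(1-g)}\omega,\qquad H_\lambda^L=\frac{C_F\,g}{1-\omega}.\tag{4.2}$$

For the total rate, the one-loop gluon coefficient [15] is $2C_Fa\,[1+(1-x)^2]\ln[x^2(1-x)]/x$. Its moment is $2C_Fa(-4/\omega^2+19/4-2\zeta_2)+O(\omega)$. The quark coefficient at $\omega=0$ equals the correction to $\Gamma_{\rm had}$ and divides out. Eqn. (4.1) then gives

$$N=2d_q+aC_F\big(\tfrac{19}2-6\zeta_2\big)d_g+O(\epsilon^3).\tag{4.3}$$

Expanded to order $a$, this reproduces eqn. (2.1), including its constant.

The one-loop longitudinal coefficients [15] are $4C_Fa(1-x)/x$ for the gluon and $2C_Fa$ for the quark and antiquark together. They give

$$H^L_g=aC_F(-8+\zeta_2\omega+\dots),\qquad H^L_q=2aC_F(1-\omega+\dots).\tag{4.4}$$

The third tower also needs the one-loop term in $H^L_\lambda=C_F(1+ah)$ at $\omega=0$. Inserting eqns. (3.9), (4.2) and (4.4) into eqn. (4.1) predicts the poles of the $a^2$ coefficients:

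$$\begin{aligned}C^{(2)}_{L,g}&=-\frac{32C_FC_A}{\omega^3}+\frac{\frac{88}3C_FC_A-8C_F^2}{\omega^2}+\frac{8C_F^2+(20\zeta_2-\frac{292}9)C_FC_A+4C_Fh}\omega,\\ C^{(2)}_{L,q}&=-C_FT_f\Big(\frac{32}{3\omega^2}+\frac8\omega\Big).\end{aligned}\tag{4.5}$$

Rijken and van Neerven [16] computed these coefficients. In our conventions, but normalized to the Born width, their small-$x$ limits are

$$\begin{aligned}xC^{(2)}_{L,g}&\to C_FC_A\big(-16\ln^2x-\tfrac{88}3\ln x+\tfrac{112}3+8\zeta_2\big)+8C_F^2(\ln x-1),\\ xC^{(2)}_{L,q}&\to C_FT_f\big(\tfrac{32}3\ln x-8\big).\end{aligned}$$

Normalizing to $\Gamma_{\rm had}$ adds $-6C_F^2$ to the first line. Four of the five poles in eqn. (4.5) contain no free parameter, and all four agree with this result. The fifth gives

$$h=\big(\tfrac{157}9-3\zeta_2\big)C_A-\tfrac{11}2C_F.$$

We thus have

$$\hat N_L=C_F\big[(1+ah)\lambda-8a\,d_g+2a\,d_q\big]+O(\epsilon^4).\tag{4.6}$$

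The functions $d$ and $\lambda$ can now be eliminated. Differentiating eqn. (4.3) with the help of eqn. (3.7) gives, up to $O(\epsilon^4)$,

$$\begin{aligned}N'&=\Big[C_F+2au_q+aC_FC_A\big(\tfrac{19}4-3\zeta_2\big)\Big]\lambda-3C_Fa\,d_g,\\ N''&=2C_Fa\,d_g-\tfrac32C_Aa\,N'.\end{aligned}$$

Solving for $\lambda$ and $d_g$ and substituting into eqn. (4.6), we find

$$\hat N_L=(1+rC_Aa)\,N'-\tfrac52N''+C_Fa\,N+O(\epsilon^4),\tag{4.7}$$

with $a=a(Q)$ and $r$ as in eqn. (1.2). This relation involves neither the matrix element nor the fragmentation functions.

## 5. Slow quarkonia

At fixed $y$, only the soft term of eqn. (3.3) survives as $Q\to\infty$. We recover the $y$ distribution from its moments on the line $\omega=-1+i\nu$. The required radial functions are

$$Y_0=\frac{\sin\nu y}{\sinh y},\qquad Y_2=(\partial_y^2-\coth y\,\partial_y)Y_0.$$

The averages of $(\cosh y-\cos\vartheta\sinh y)^\omega$ against $1$ and $P_2(\cos\vartheta)$ are $Y_0/\nu$ and $Y_2/[\nu(2+\omega)(3+\omega)]$. The functions $Y_2$ are complete, with norm

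$$\int_0^\infty dy\,\sinh^2y\;Y_2(\nu)Y_2(\nu')=\frac\pi2(1+\nu^2)(4+\nu^2)\,\delta(\nu-\nu').$$

Let $n=dN/dy$. Combining eqns. (3.4) and (3.5) with the Born values of $\langle B\rangle$ gives, to leading order in $a$ at fixed $\eta$,

$$\int dy\,n\,Y_0=2\pi^2C_Fa(M)\,\frac{\sinh(\pi\nu/2)}{\cosh^2(\pi\nu/2)}\,e^{\eta\chi},\qquad\int dy\,n_2Y_2=\frac{1+\nu^2}2\int dy\,n\,Y_0,\tag{5.1}$$

where $\chi=\chi(\frac12+\frac{i\nu}2)$.

The second equation holds for all $\nu$. Integrating it by parts gives a local relation for $n_L=(n-n_2)/3$:

$$\frac{dn_L}{dy}+\coth y\;n_L=\frac12\frac{dn}{dy}.\tag{5.2}$$

The momentum spectrum of slow quarkonia therefore fixes their angular distribution to all orders in $aL$. The lowest order forms $n=8C_Fa\,y\tanh y$ and eqn. (2.2) at $\delta=0$ satisfy this relation.

To evaluate the last term of eqn. (3.2), we need the transform of $w$. The operator $\partial_y^2+2\coth y\,\partial_y-6/\sinh^2y$ has eigenvalue $-(1+\nu^2)$ on $Y_2$, and it maps $w$ to $-2/\sinh^2y$. In addition, $Y_2=\frac32\partial_y^2Y_0+\frac12(1+\nu^2)Y_0$. Hence

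$$\int dy\,\sinh^2y\;w\,Y_2=\frac2{1+\nu^2}\int dy\,Y_2=\int dy\,Y_0=\frac\pi2\tanh\frac{\pi\nu}2.\tag{5.3}$$

Parseval's identity now gives $\int dy\,w\,n_2=C_Fa(M)\,\sigma(\eta)$, with

$$\sigma(\eta)=\pi^2\int_0^\infty\frac{d\nu}{4+\nu^2}\,\frac{\sinh^2(\pi\nu/2)}{\cosh^3(\pi\nu/2)}\,e^{\eta\chi}.\tag{5.4}$$

Corrections are of order $a^2\eta^m\lesssim\epsilon^4$. Together with eqns. (3.2) and (4.7), this establishes eqn. (1.2).

Since $\eta\sim\epsilon$, our three towers contain the first two Taylor coefficients of $\sigma$. To find them, write

$$\sigma=-\frac{\pi^3}4\int_{{\rm Re}\,\gamma=1/2}\frac{d\gamma}{2\pi i}\,\frac{\cos^2\pi\gamma}{\sin^3\pi\gamma}\Big[\frac1{\gamma+\frac12}-\frac1{\gamma-\frac32}\Big]e^{\eta\chi(\gamma)} .$$

Shift $\gamma\to\gamma+2$ in the second term, and move the contour of the first term to ${\rm Re}\,\gamma=-3/2$. At order $\eta^0$ only the residues at $\gamma=0,-1$ remain, and they sum to $\pi^2/2-4$.

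At order $\eta$, these residues give $7-2\zeta_3-\pi^2/2$. The remaining integral contains $\chi(\gamma)-\chi(\gamma+2)=2(2\gamma+1)/[\gamma(\gamma+1)]$. Closing its contour to the left gives alternating sums equal to $1-\frac32\zeta_3+\pi^2(\ln2-\frac12)$. Therefore

$$\sigma(\eta)=\frac{\pi^2}2-4+\Big[8-\frac72\zeta_3-\pi^2(1-\ln2)\Big]\eta+O(\eta^2).\tag{5.5}$$

At lowest order, eqn. (4.7) gives $\hat N_L=C_Fa(2L-8)$. Subtracting $C_Fa\,\sigma(0)$ reproduces the direct calculation (2.3).

## 6. Resummed rates

It remains to solve eqn. (3.7) at $\omega=0$. Define

$$\phi=\frac{C_F}{C_A},\quad\beta=\frac b{C_A},\quad f=\frac{4T_f\phi}{3C_A},\quad\Delta=\frac{11}6+\frac{2T_f}{3C_A}-f,\quad k_g=\frac{2u_g}{C_A^2},\quad k_q=\frac{2u_q}{C_AC_F}.$$

In terms of $\hat d_q=d_q/\phi$ and $\ell=C_A\lambda/2\epsilon$, the system reads

$$\begin{aligned}d_g'&=\epsilon(1+k_g\epsilon^2)\ell-\epsilon^2\big[(\Delta+f)d_g-f\hat d_q\big],\\ \hat d_q'&=\epsilon(1+k_q\epsilon^2)\ell-\tfrac32\epsilon^2d_g,\\ \ell'&=\epsilon\,d_g+\tfrac12\beta\epsilon^2\ell-\tfrac53f\epsilon^3\hat d_q,\end{aligned}\tag{6.1}$$

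with $\epsilon'=-\beta\epsilon^3/2$. Its growing solution is

$$(d_g,\hat d_q,\ell)=(1,\;1+q_1\epsilon+q_2\epsilon^2,\;1+l_1\epsilon+\dots)\,\exp\int d\ln\mu^2\,(\epsilon+x_1\epsilon^2+x_2\epsilon^3).$$

Comparing powers of $\epsilon$ gives

$$\begin{gathered}x_1=\tfrac\beta4-\tfrac\Delta2,\qquad l_1=\tfrac\beta4+\tfrac\Delta2,\qquad q_1=\Delta-\tfrac32,\\ 2x_2=k_g+f(q_1-\tfrac53)+(\beta-x_1)l_1,\qquad q_2=k_q-k_g+(l_1-f)q_1.\end{gathered}\tag{6.2}$$

With their $\beta$ terms omitted, $x_1$ and $x_2$ reproduce the multiplicity anomalous dimension of ref. [17].

A second solution follows from $\epsilon\to-\epsilon$, $\ell\to-\ell$. The third is $(g_2\epsilon^2,1,-f\epsilon)\exp(-f\int d\ln\mu^2\,\epsilon^2)$, with $g_2=f(f+\beta+\frac53)$.

Let $\epsilon_M$ and $\epsilon_Q$ be related by $\epsilon_Q^{-2}=\epsilon_M^{-2}+\beta L$, and set

$$R=\frac{\epsilon_M^2}{\epsilon_Q^2},\qquad p=l_1+f,\qquad\Phi=\frac2\beta\Big[\frac1{\epsilon_Q}-\frac1{\epsilon_M}+x_2(\epsilon_M-\epsilon_Q)\Big].$$

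Imposing the initial conditions and using eqn. (4.3), we obtain

$$N=2\phi\,[1+a(M)\kappa_g]\,(N_++N_-+N_0),\tag{6.3}$$

$$\begin{aligned}N_\pm&=\tfrac12R^{x_1/\beta}e^{\pm\Phi}\Big[1\pm(q_1\epsilon_Q-p\epsilon_M)+g_2\epsilon_M^2-pq_1\epsilon_M\epsilon_Q+\big(q_2+\tfrac{19}4-3\zeta_2\big)\epsilon_Q^2\Big],\\ N_0&=-R^{-f/\beta}\Big[1+\big(g_2+q_2-pq_1-\kappa_q/C_F\big)\epsilon_M^2\Big].\end{aligned}$$

To the required order, $N_\pm'=U(\pm\epsilon_Q)N_\pm$ and $N_0'=-f\epsilon_Q^2N_0$, where $U(\epsilon)=\epsilon+x_1\epsilon^2+(x_2-\frac12\beta q_1)\epsilon^3$. Eqn. (1.2) then becomes

$$N_L=2\phi\,[1+a(M)\kappa_g]\Big[K(\epsilon_Q)N_++K(-\epsilon_Q)N_-+(\phi-f)\epsilon_Q^2N_0-\tfrac12\epsilon_M^2\,\sigma\Big(\frac{\ln R}\beta\Big)\Big],\tag{6.4}$$

$$K(\epsilon)=U(\epsilon)+\big(\phi-\tfrac52\big)\epsilon^2+\big(\tfrac52\Delta+r\big)\epsilon^3.$$

Eqns. (6.3) and (6.4) complete the distribution (1.1), with errors $O(\epsilon^3)$ in $N$ and $O(\epsilon^4)$ in $N_L$. Both $\mathcal M_8$ and $\kappa_g$ cancel from $\alpha$.

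The coefficients of $C_Fa^2(M)$, which give the $O(\alpha_s^3)$ widths, are

$$N:\quad\frac{C_A}{12}L^4-\frac{31C_A}{18}L^3+\Big[\kappa_g+C_A\Big(\frac{529}{36}-3\zeta_2\Big)+C_F\Big(\frac52-4\zeta_2\Big)\Big]L^2+O(L),$$

$$N_L:\quad\frac{C_A}3L^3-\Big(\frac{23}3C_A-C_F\Big)L^2+\Big[2\kappa_g-14C_F+C_A\Big(\frac{506}9+\frac72\zeta_3-\pi^2\ln2\Big)\Big]L+O(1).\tag{6.5}$$

The only $n_f$ dependence at this order must come from the vacuum polarization of the fragmenting gluon. Accordingly, $n_f$ has cancelled everywhere except in $\kappa_g$, which is a further check.

Resummation also changes the asymptotic shape. At lowest order, $N_L/N\to2/L$. Eqn. (6.4) instead gives $N_L/N\to K(\epsilon_Q)$, which for five flavors is

$$K(\epsilon)=\epsilon-2.68\,\epsilon^2+9.03\,\epsilon^3.$$

The longitudinal fraction thus falls only as $L^{-1/2}$.

At the $Z$ pole this series converges slowly. For the $J/\psi$ inputs of ref. [1], $M=2.96$ GeV and $\alpha_s(M)=0.28$, we have $\epsilon_Q=0.248$ and $(N_+,N_-,N_0)=(2.39,\,0.08,\,-1.07)$. Table I evaluates the result in two ways that agree to our accuracy. The first uses eqn. (6.4). The second uses $N'''=C_AaN'+O(\epsilon^4)$ to rewrite eqn. (4.7) as

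$$\hat N_L=\big[1+(r-\tfrac{25}8)C_Aa\big]N'(L-\tfrac52)+C_Fa\,N(L).\tag{6.6}$$

| Approximation | $N_L/N$ | $\alpha$ |
|---|---|---|
| Lowest order | 0.17 | 0.42 |
| Resummed, eqn. (6.4) | 0.28 | 0.12 |
| Resummed, eqn. (6.6) | 0.21 | 0.32 |

*Table I. Octet $J/\psi$ production at leading power, with $\sigma$ taken from eqn. (5.5).*

Both forms flatten the distribution. They differ by as much as the shift itself, however, so we do not claim a precise value of $\alpha$ at LEP. The term $2\pi^2\delta$ in eqn. (2.3) is a 13% correction to $N_L$ for the $J/\psi$ and dominates for the $\Upsilon$. Any comparison with data must include it through eqn. (2.2), and must add the color-singlet contribution.

## 7. Conclusions

We have extended the color-octet rate of ref. [1] to a resummed angular distribution. The three leading towers of both angular coefficients are given in closed form, and eqn. (6.5) provides a target for a future $O(\alpha_s^3)$ calculation. Table II shows where the terms in the longitudinal rate come from.

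| Term in eqn. (1.2) | Order | Origin |
|---|---|---|
| $N'$ | $\epsilon$ | soft gluon jets at wide angle |
| $-\frac52N''$ | $\epsilon^2$ | energetic gluon jets |
| $C_Fa\,N$ | $\epsilon^2$ | quark jets deflected by a hard gluon |
| $-C_Fa\,\sigma(\eta)$ | $\epsilon^2,\ \epsilon^3$ | slow quarkonia |
| $rC_Aa\,N'$ | $\epsilon^3$ | radiative correction to the dipole pattern |

*Table II.*

The relations (1.2) and (5.2) tie the angular distribution to the energy dependence of the yield and to its momentum spectrum, without reference to the long distance matrix element. A sharper prediction at the $Z$ pole requires the fourth tower. Among its ingredients is the one-loop correction to the emission of an octet pair from two Wilson lines.

## References

1. P. Cho, Phys. Lett. B368 (1996) 171, hep-ph/9509355. The phase space integral is due to K. Hagiwara, A.D. Martin and W.J. Stirling, Phys. Lett. B267 (1991) 527.
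2. K. Cheung, W.-Y. Keung and T.C. Yuan, Phys. Rev. Lett. 76 (1996) 877.
3. P. Ernström, L. Lönnblad and M. Vänttinen, hep-ph/9612408.
4. C.G. Boyd, A.K. Leibovich and I.Z. Rothstein, hep-ph/9810364.
5. S. Baek, P. Ko, J. Lee and H.S. Song, hep-ph/9607236.
6. A. Vogt, arXiv:1108.2993; C.-H. Kom, A. Vogt and K. Yeats, arXiv:1207.5631.
7. R. Medves, A. Soto-Ontoso and G. Soyez, arXiv:2205.02861.
8. C.-H. Chang, H. Chen, D. Simmons-Duffin and H.X. Zhu, arXiv:2506.06431.
9. Z. Wang, arXiv:2612.44706. See also "High-Order Resummation of Hadron Multiplicity through DGLAP-BFKL Mixing", arXiv:2612.50861.
10. G. Marchesini and A.H. Mueller, hep-ph/0308284; G. Marchesini and E. Onofri, hep-ph/0404242.
11. G.T. Bodwin, E. Braaten and G.P. Lepage, Phys. Rev. D51 (1995) 1125.
12. O. Nachtmann, Nucl. Phys. B63 (1973) 237.
13. G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B175 (1980) 27; W. Furmanski and R. Petronzio, Phys. Lett. B97 (1980) 437.
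14. E. Braaten and J. Lee, hep-ph/0004228; Y.-Q. Ma, J.-W. Qiu and H. Zhang, arXiv:1311.7078.
15. P. Nason and B.R. Webber, Nucl. Phys. B421 (1994) 473.
16. P.J. Rijken and W.L. van Neerven, hep-ph/9604436, eqns. (19) and (20).
17. P. Bolzoni, B.A. Kniehl and A.V. Kotikov, arXiv:1305.6017.
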